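\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{observation}[thm]{Observation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
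\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Natural cycles and \'etale correspondences]{Natural cycles and \'etale correspondences of $n$-dimensional varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rules which assign a rational Chow class to each smooth variety of dimension $n$, subject only to compatibility with \'etale pullback. Over $\BC$, or any algebraically closed field of infinite transcendence degree, we show that every such rule is a polynomial in the Chern classes of the tangent bundle. This removes families from Voisin's theorem on universally defined cycles. We prove an \'etale form of Jouanolou's trick, and use it to characterise the Chern subring of a single variety in terms of \'etale correspondences. We also classify the \'etale-natural characteristic classes of vector bundles and operations on Chow groups.
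\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec: introduction}

The Chern classes of the tangent bundle are defined on every smooth variety without making any choices, and one expects that polynomials in them are the only algebraic cycles with this property. Expectations of this kind can be tested once we say what it means to make no choices. For curves of fixed genus we obtain Franchetta's conjecture, which is known by work of Harer \cite{Ha} and Mestrano \cite{Me}. In Riemannian geometry we obtain Gilkey's characterisation of the Pontryagin forms \cite{Gi}, which underlies the heat equation proof of the index theorem \cite{ABP}. For classes attached to a principal bundle or to another cycle, and functorial for all morphisms between smooth varieties of all dimensions, there are classification theorems of Totaro \cite{To} and Vishik \cite{Vi}.

For the tangent bundle in arbitrary dimension, the problem was taken up by Voisin \cite{V1,V2}. A \emph{universally defined cycle} in her sense consists of a rational Chow class on the total space of every smooth family of $n$-dimensional complex varieties, compatible with base change and with restriction to open subsets. She proves that its value on each variety is given by a fixed polynomial in the Chern classes \cite[Theorem 1.4]{V2}. As she points out, the hypothesis involves families although the conclusion does not. She asks whether one can work with varieties over fields alone \cite[Remark 1.5]{V2}.

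In this paper we obtain the classification without families. We fix one ground field, for example $\BC$, and one dimension $n$. We consider rules which assign a class $z(X)$ to each smooth $n$-dimensional variety $X$, in such a way that
\[
f^*z(Y)=z(X) \quad \text{for every \'etale morphism } f: X\to Y.
\]
Nothing is assumed about deformation, specialisation, or automorphisms of the ground field. We show that $z$ is nevertheless a polynomial in the Chern classes. There is a parallel in differential geometry: the natural bundles classified by Palais and Terng \cite{PT} were required to behave continuously in families, and Epstein and Thurston \cite{ET} then showed that this requirement is redundant.

The proof rests on two ideas. The first is that a smooth family of affine varieties is trivial in an \'etale neighbourhood of any one of its fibres. A given affine variety is therefore joined by an \'etale correspondence to the generic member of any family containing it. When the ground field is large, this generic member is again a variety over the ground field, and so our rule applies to it. If the Chow ring of the family is generated by Chern classes, the conclusion follows.

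Projective families have no such property, and the second idea is needed to reach them. Restriction to affine open subsets loses too much: it kills the class of a point in $\BP^n$, for example. Jouanolou's trick \cite{Jo} loses nothing, but it raises the dimension. We show that every non-zero rational Chow class survives on some affine variety which is \'etale over the given one.

Let us be precise about the relation to Voisin's question. She suggests keeping open immersions and replacing families by specialisation. We instead allow all \'etale morphisms, which is the functoriality that the tangent bundle itself has, and we drop specialisation altogether. Her original axioms imply ours, so our theorem contains hers; we make no claim about the particular axioms suggested in her remark. We will see that open immersions and finite \'etale covers by themselves are not enough, and that the theorem is false over $\overline{\BF}_p$.

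\subsection{The main objects}
\label{subsec: main objects}
Let $k$ be an algebraically closed field of infinite transcendence degree over its prime field, of any characteristic. By an \emph{$n$-fold} we mean a smooth quasi-projective scheme of pure dimension $n\ge1$, and $\CH(X)$ denotes the Chow ring with rational coefficients. We will compare three kinds of classes.

A class in $\CH(X)$ is \emph{tautological} if it is a polynomial with rational coefficients in $c_1(T_X),\ldots,c_n(T_X)$. A \emph{natural class} is a rule $X\mapsto z(X)\in\CH(X)$ on $n$-folds over $k$ which commutes with \'etale pullback.

The third notion concerns a single variety. An \emph{\'etale correspondence} is a pair of \'etale morphisms
\[
\begin{tikzcd}[row sep=small]
 & W \arrow[dl, "p"'] \arrow[dr, "q"] & \\
X & & X'.
\end{tikzcd}
\]
We call $\alpha\in\CH(X)$ \emph{transportable} if $p^*\alpha$ lies in $q^*\CH(X')$ for every such correspondence with $W$ and $X'$ affine. The values of a natural class are clearly transportable.

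All three notions make sense for varieties equipped with finitely many vector bundles, and we will work in that generality in the body of the paper.

\subsection{The structure of the paper}
\label{subsec: structure}
Section \ref{sec: natural classes} contains the definitions and two standard lemmas on Chow groups. In Section \ref{sec: affine} we show that transportable classes on affine varieties are tautological. In Section \ref{sec: Jouanolou} we construct affine \'etale schemes which detect cycles; one step, a computation in $K$-theory, is postponed to Appendix \ref{appendix}. In Section \ref{sec: classification} we put these results together, and in Section \ref{sec: hypotheses} we discuss the hypotheses and compare them with those of \cite{V2}.

The main result is the following.

\begin{thm}\label{thm: main}
Every natural class on $n$-folds over $k$ is given by a unique polynomial of weighted degree at most $n$ in the Chern classes of the tangent bundle. That is, the ring of natural classes is
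\[
\BQ[c_1,\ldots,c_n]/(\text{terms of degree}>n), \qquad \deg c_i=i.
\]
\end{thm}

It is deduced from the next two statements, each of which is about one variety at a time.

\begin{thm}\label{thm: transport}
A rational Chow class on an $n$-fold over $k$ is tautological if and only if it is transportable.
\end{thm}

\begin{thm}\label{thm: detection}
Let $X$ be an $n$-fold over $k$, and let $\alpha\in\CH(X)$ be non-zero. Then there is an \'etale morphism $g: U\to X$ with $U$ affine and $g^*\alpha\neq0$.
\end{thm}

The version of Theorem \ref{thm: main} for varieties with vector bundles is Theorem \ref{thm: natural classes}. We use it in Theorem \ref{thm: operations} to determine all operations on rational Chow groups of $n$-folds, additive or not, which commute with \'etale pullback.

\subsection{Conventions and notation}
The field $k$ is as in \ref{subsec: main objects}. A subfield of $k$ is \emph{small} if it is algebraically closed and of finite transcendence degree. Any finite collection of varieties, morphisms, vector bundles and cycles over $k$ is defined over a small subfield. The hypothesis on $k$ is used in one way only: every finitely generated extension of a small subfield $F$ embeds into $k$ over $F$.

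A \emph{variety} over a field is a smooth quasi-projective scheme of pure dimension, not necessarily connected. A subscript such as $X_L$ or $\alpha_L$ denotes extension of scalars. If $\cX\to V$ is a morphism with $V$ irreducible, then $\cX_\eta$ denotes its generic fibre.

All Chow groups have rational coefficients. We use the basic theory from \cite{Fu} freely. In particular, the Chern character $\ch: K_0(X)_\BQ\to\CH(X)$ is a ring isomorphism for every variety $X$ (see Example 15.2.16 and Corollary 18.3.2 of \cite{Fu}). Also, $\CH(\cX_\eta)$ is the colimit of the groups $\CH(\cX|_{V^\circ})$ over the non-empty open subsets $V^\circ\subset V$.

\section{Natural classes and \'etale correspondences}
\label{sec: natural classes}

In \ref{subsec: decorated} we introduce varieties decorated by vector bundles, and in \ref{subsec: natural and transportable} we define natural and transportable classes for them. In \ref{subsec: preliminaries} we record how Chow classes behave under extension of scalars and under specialisation.

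\subsection{Decorated varieties}
\label{subsec: decorated}
Fix $n\geq 1$ and a list $r=(r_1,\ldots,r_s)$ of non-negative integers. The list may be empty, and this case gives the setting of the introduction.

\begin{defn}
A \emph{decorated $n$-fold} is an $n$-fold $X$ together with vector bundles $E_1,\ldots,E_s$ of ranks $r_1,\ldots,r_s$. An \emph{\'etale morphism} $(X,E_\bullet)\to(X',E'_\bullet)$ of decorated $n$-folds is an \'etale morphism $f:X\to X'$ such that $f^*E'_a$ is isomorphic to $E_a$ for each $a$. The isomorphisms are not part of the data.
\end{defn}

\begin{notation}
We usually omit the bundles from the notation. Consider the polynomial ring over $\BQ$ in variables $c_i$ $(1\le i\le n)$ and $c_{a,i}$ $(1\le a\le s,\ 1\le i\le r_a)$, where $c_i$ and $c_{a,i}$ have degree $i$. Let $\cP$ be its quotient by the terms of degree greater than $n$; this is a finite-dimensional $\BQ$-algebra. For $P\in\cP$ and a decorated $n$-fold $X$, we write
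\[
P(X)=P\big(c_i(T_X),\,c_i(E_a)\big)\in\CH(X).
\]
Classes of this form are called \emph{tautological}.
\end{notation}

\subsection{Natural and transportable classes}
\label{subsec: natural and transportable}

\begin{defn}
A \emph{natural class} is a rule $z$ assigning to each decorated $n$-fold $X$ over $k$ an element $z(X)\in\CH(X)$, such that $f^*z(X')=z(X)$ for every \'etale morphism $f:X\to X'$ of decorated $n$-folds. Natural classes form a ring $\Nat$.
\end{defn}

\begin{defn}
Let $X$ be a decorated $n$-fold over $k$. A class $\alpha\in\CH(X)$ is \emph{transportable} if $p^*\alpha\in q^*\CH(X')$ whenever $p:W\to X$ and $q:W\to X'$ are \'etale morphisms of decorated $n$-folds over $k$, with $W$ and $X'$ affine.
\end{defn}

\begin{observation}\label{obs: easy}
The following statements are immediate from the definitions.
\begin{enumerate}
\item Each $P\in\cP$ defines a natural class, so we have a homomorphism $\cP\to\Nat$.
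\item If $z$ is natural, then $z(X)$ is transportable. In particular, tautological classes are transportable.
\item The pullback of a transportable class along an \'etale morphism of decorated $n$-folds is transportable.
\end{enumerate}
\end{observation}

\subsection{Two lemmas on Chow groups}
\label{subsec: preliminaries}
Both of the following lemmas are well known. The first depends on our use of rational coefficients.

\begin{lemma}\label{lemma: field extension}
Let $F\subset L$ be fields, let $q:W\to Y$ be a flat morphism of varieties over $F$, and let $\gamma\in\CH(W)$.
\begin{enumerate}
\item If $\gamma_L=0$, then $\gamma=0$.
\item If $\gamma_L\in q^*\CH(Y_L)$, then $\gamma\in q^*\CH(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may enlarge $L$ so that it contains an algebraic closure $\overline F$ of $F$. An equality $\gamma_L=q^*\beta$ involves finitely many subvarieties and rational functions. It is therefore defined over the function field of a connected variety $B$ over $\overline F$. After shrinking $B$, the class $\beta$ extends to $Y_{\overline F}\times B$ and the equality holds on $W_{\overline F}\times B$.

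Restricting to a closed point of $B$, we obtain an equality of the same form over $\overline F$. Hence we have $\gamma_{F'}=q^*\beta'$ over some finite extension $F'$ of $F$. Pushforward from $F'$ to $F$ commutes with $q^*$ and sends $\gamma_{F'}$ to $[F':F]\gamma$. This proves (2), and the same argument with $\beta=0$ proves (1).
\end{proof}

\begin{lemma}\label{lemma: specialisation}
Let $V$ be an affine space over an algebraically closed field, and let $\cW\to V$ be a smooth morphism of varieties. If $\gamma\in\CH(\cW)$ vanishes on $\cW_\eta$, then it vanishes on the fibre $\cW_v$ over every closed point $v$.
\end{lemma}

\begin{proof}
We may assume that $\dim V>0$. The class vanishes over a non-empty open subset of $V$. Restricting to a line through $v$ which meets this subset, we reduce to the case $V=\BA^1$. By the localisation sequence, $\gamma$ is then a finite sum $\sum_t j_{t*}\gamma_t$, where $j_t$ is the inclusion of the fibre over a closed point $t$. For $t\ne v$ we have $j_v^*j_{t*}=0$. Finally, $j_v^*j_{v*}$ is multiplication by the first Chern class of the normal bundle of $\cW_v$, and this bundle is trivial.
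\end{proof}

\section{Transportable classes on affine varieties}
\label{sec: affine}

Our goal in this section is to prove the affine case of Theorem \ref{thm: transport}.

\begin{prop}\label{prop: affine case}
Every transportable class on an affine decorated $n$-fold over $k$ is tautological.
\end{prop}

After some preparation in \ref{subsec: equations}, we show in \ref{subsec: family} that an affine variety is a fibre of a family whose Chow ring is generated by Chern classes. In \ref{subsec: common neighbourhood} we compare this family with the constant one, and in \ref{subsec: proof of affine case} we conclude. In \ref{subsec: equations}--\ref{subsec: common neighbourhood} we work over an arbitrary algebraically closed field $F$.

\subsection{Equations for a smooth subvariety}
\label{subsec: equations}

\begin{lemma}\label{lemma: affine tools}
Let $Z$ be a closed subscheme of an affine scheme $Y$.
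\begin{enumerate}
\item Every open neighbourhood of $Z$ contains an affine open neighbourhood of $Z$.
\item If $M$ and $N$ are vector bundles on $Y$, then every homomorphism $M|_Z\to N|_Z$ extends to $Y$.
\item Suppose that $Y$ and $Z$ are varieties, and that $N$ is a vector bundle on $Y$ with an isomorphism $N_{Z/Y}\simeq N|_Z$. Then $N$ has a section which vanishes on $Z$, whose derivative along $Z$ is this isomorphism, and whose zero scheme coincides with $Z$ in a neighbourhood of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose a function which equals $1$ on $Z$ and vanishes on the complement of the neighbourhood, and invert it. Part (2) holds because $Y$ is affine. For (3), let $I$ be the ideal of $Z$. Since $N^\vee$ is projective, the surjection $N^\vee\to N^\vee|_Z\simeq I/I^2$ lifts to a homomorphism $N^\vee\to I$. This lift is surjective near $Z$ by Nakayama's lemma.
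\end{proof}

\subsection{A family with tautological Chow ring}
\label{subsec: family}
The next construction plays the part that the universal complete intersection in a Grassmannian plays in \cite{V2}. For affine varieties we can arrange that the given variety is an entire fibre.

\begin{prop}\label{prop: family}
Let $X$ be an affine decorated $n$-fold over $F$. There exist an affine space $V$ with a closed point $v$, an affine variety $\cX$, a smooth morphism $\cX\to V$ of relative dimension $n$, and vector bundles $\cE_a$ of rank $r_a$ on $\cX$, with the following properties:
\begin{enumerate}
\item the fibre over $v$, decorated by the restrictions of the $\cE_a$, is isomorphic to $X$;
\item the $\BQ$-algebra $\CH(\cX)$ is generated by the Chern classes of $T_{\cX/V}$ and of the $\cE_a$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J(d,b)$ be the affine scheme of idempotent $b\times b$ matrices of rank $d$. Sending an idempotent to its image makes $J(d,b)$ into an affine bundle over a Grassmannian. Hence $J(d,b)$ is smooth and connected, and its Chow ring is generated by the Chern classes of the image bundle. A rank $d$ bundle on the affine variety $X$ is a direct summand of a trivial bundle. It is therefore the pullback of the image bundle along a morphism $X\to J(d,b)$, for some $b$.

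Apply this to $T_X,E_1,\ldots,E_s$, and choose a closed embedding of $X$ in some $\BA^M$. We obtain a closed embedding
\[
X\hookrightarrow Y=\BA^M\times J(n,b_0)\times\prod_{a=1}^s J(r_a,b_a).
\]
The variety $Y$ carries bundles $\tau,\epsilon_1,\ldots,\epsilon_s$ which restrict to $T_X,E_1,\ldots,E_s$. Their Chern classes generate $\CH(Y)$, since $Y$ is an affine bundle over a product of Grassmannians. This remains true if $Y$ is replaced by an affine open neighbourhood of $X$.

Extend the inclusion $\tau|_X\simeq T_X\to T_Y|_X$ to a homomorphism $\tau\to T_Y$. After shrinking $Y$, it is the inclusion of a subbundle. The quotient $N=T_Y/\tau$ restricts to the normal bundle of $X$. By Lemma \ref{lemma: affine tools}, after shrinking $Y$ again, $X$ is the zero scheme of a section $v$ of $N$ whose derivative is surjective along $X$.

Let $V\subset H^0(Y,N)$ be a finite-dimensional subspace which contains $v$ and generates $N$, and put
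\[
\cZ=\{(y,\sigma)\in Y\times V \mid \sigma(y)=0\}.
\]
This is the total space of the kernel of $V\otimes\cO_Y\to N$. Hence it is an affine variety with $\CH(\cZ)=\CH(Y)$. Its fibre over $v$ is $X$.

Differentiating the equation $\sigma(y)=0$ with respect to $y$ gives a homomorphism $T_Y|_\cZ\to N|_\cZ$, which is surjective along this fibre. Let $\cX\subset\cZ$ be an affine open neighbourhood of the fibre on which it is surjective. By the Jacobian criterion, $\cX\to V$ is smooth of relative dimension $n$, and we have an exact sequence
\[
0\to T_{\cX/V}\to T_Y|_\cX\to N|_\cX\to0.
\]
Thus $T_{\cX/V}$ has the same Chern classes as the pullback of $\tau$. Let $\cE_a$ be the pullback of $\epsilon_a$. Since $\CH(Y)\to\CH(\cX)$ is surjective, (2) follows.
\end{proof}

\subsection{Common \'etale neighbourhoods of a fibre}
\label{subsec: common neighbourhood}
Artin showed that formally isomorphic pointed varieties have a common \'etale neighbourhood \cite[Corollary 2.6]{Ar}. We need a statement of the same kind with the point replaced by a smooth affine fibre. It is in the spirit of Elkik's lifting theorems \cite{El}, but a direct proof is short.

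\begin{prop}\label{prop: common neighbourhood}
In the situation of Proposition \ref{prop: family}, there exist an affine variety $\cW$ over $V$ and \'etale morphisms over $V$
\[
\begin{tikzcd}[row sep=small]
 & \cW \arrow[dl, "p"'] \arrow[dr, "q"] & \\
X\times V \arrow[dr] & & \cX \arrow[dl] \\
 & V, &
\end{tikzcd}
\]
which are isomorphisms on the fibres over $v$, and such that $p^*\pr_X^*E_a\simeq q^*\cE_a$ for each $a$.
\end{prop}

\begin{proof}
The affine variety $X\times\cX$ is smooth of relative dimension $n$ over both $X\times V$ and $\cX$. Its fibre over $v$ is $X\times X$. The normal bundle of the diagonal $\Delta\subset X\times X$ is the restriction of $N=\pr_1^*T_X$. Lemma \ref{lemma: affine tools}(3) gives a section of $N$ on $X\times X$ which cuts out $\Delta$ near $\Delta$. Extend it to a section on $X\times\cX$, and let $\cW'$ be the zero scheme of the extension.

At a point $(x,x)\in\Delta$, the relative tangent spaces of $X\times\cX$ over $X\times V$ and over $\cX$ are $0\oplus T_xX$ and $T_xX\oplus0$. Each of these maps isomorphically to the normal space of $\Delta$ in $X\times X$. The derivative of our section is therefore invertible on each of them. By the Jacobian criterion, both projections $\cW'\to X\times V$ and $\cW'\to\cX$ are \'etale along $\Delta$.

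The pullbacks of $E_a$ and $\cE_a$ to $\cW'$ are isomorphic over $\Delta$. By Lemma \ref{lemma: affine tools}(2) this isomorphism extends to a homomorphism on $\cW'$, which is invertible near $\Delta$. Finally, $\cW'_v\setminus\Delta$ is closed in $\cW'$. Thus any sufficiently small affine open neighbourhood $\cW$ of $\Delta$ in $\cW'$ has the required properties.
\end{proof}

\subsection{Proof of Proposition \ref{prop: affine case}}
\label{subsec: proof of affine case}
Write the given decorated $n$-fold and class as $X_k$ and $\alpha_k$, where $X$ is an affine decorated $n$-fold over a small subfield $F$, and $\alpha\in\CH(X)$. Apply Propositions \ref{prop: family} and \ref{prop: common neighbourhood} over $F$, and set $\rho=\pr_X\circ p:\cW\to X$.

Let $K$ be the function field of $V$, and choose an embedding $K\hookrightarrow k$ over $F$. Taking generic fibres and extending scalars along this embedding, we obtain \'etale morphisms of affine decorated $n$-folds over $k$:
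\[
X_k\longleftarrow \cW_\eta\otimes_Kk\longrightarrow\cX_\eta\otimes_Kk.
\]
Since $\alpha_k$ is transportable, its pullback to the middle term comes from the right-hand term. By Lemma \ref{lemma: field extension}(2), the same is true before extending scalars:
\[
(\rho^*\alpha)|_{\cW_\eta}\in q^*\CH(\cX_\eta).
\]

The restriction $\CH(\cX)\to\CH(\cX_\eta)$ is surjective, so every class on the decorated $n$-fold $\cX_\eta$ is tautological. Hence $(\rho^*\alpha)|_{\cW_\eta}=q^*P(\cX_\eta)$ for some $P\in\cP$. On $\cW$ we have
\[
q^*T_{\cX/V}\simeq T_{\cW/V}\simeq\rho^*T_X, \qquad q^*\cE_a\simeq\rho^*E_a.
\]
It follows that $\rho^*(\alpha-P(X))$ vanishes on $\cW_\eta$. By Lemma \ref{lemma: specialisation}, it vanishes on $\cW_v$. But $\rho$ maps $\cW_v$ isomorphically onto $X$, and so $\alpha=P(X)$. \qed

\section{An \'etale form of Jouanolou's trick}
\label{sec: Jouanolou}

In this section we prove Theorem \ref{thm: detection}, in a slightly stronger form which we state in \ref{subsec: statement of detection}. The essential case is that of projective space. In \ref{subsec: test varieties} we construct affine varieties with prescribed Chern classes, carrying a divisor class whose top power is non-zero in a strong sense. In \ref{subsec: maps to projective space} we show that, for the right choice of Chern classes, the ramification divisor of a generic map to projective space can be removed without losing this property. The general case is deduced in \ref{subsec: proof of detection}.

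\subsection{Statement of the result}
\label{subsec: statement of detection}

\begin{thm}\label{thm: detection over small field}
Let $X$ be a variety over a small subfield $F$. There is an \'etale morphism $g:U\to X_k$, with $U$ affine, such that $\alpha\mapsto g^*\alpha_k$ is an injection $\CH(X)\to\CH(U)$.
\end{thm}

The proof uses the following notion.

\begin{defn}
Let $F$ be a small subfield, and let $W$ be an $N$-fold over $k$. A class $\lambda\in\CH^1(W)$ is \emph{faithful over $F$} if, for every variety $Z$ over $F$, the map
\[
\CH(Z)\to\CH(Z_k\times W),\qquad \beta\mapsto \beta_k\times\lambda^N,
\]
is injective.
\end{defn}

Taking $Z$ to be a point, we see that a faithful class satisfies $\lambda^N\neq0$.

\subsection{Faithful classes and prescribed Chern classes}
\label{subsec: test varieties}
The one-dimensional building block is a generic point of a generic elliptic curve. Let $F$ be an algebraically closed field, let $K=F(x_0,y_0)$ be purely transcendental, and put
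\begin{equation}\label{eq: the curve}
t=y_0^2+x_0y_0-x_0^3,\qquad C=\Spec K[x,y]/(y^2+xy-x^3-t).
\end{equation}
This Weierstrass equation has discriminant $-t(1+432t)\ne0$. Thus $C$ is the complement of the origin in an elliptic curve over $K$. It has the $K$-point $e=(x_0,y_0)$.

\begin{lemma}\label{lemma: elliptic}
For every variety $Z$ over $F$, the map $\CH(Z)\to\CH(Z_K\times_K C)$ given by $\beta\mapsto\beta_K\times[e]$ is injective.
\end{lemma}

The proof is given in Appendix \ref{appendix}.

\begin{prop}\label{prop: test varieties}
Let $F$ be a small subfield, let $N\ge1$, and let $\theta\in\BQ[x]$ have zero constant term. There exist an affine $N$-fold $W$ over $k$ and a class $\lambda\in\CH^1(W)$ such that:
\begin{enumerate}
\item $\lambda$ is faithful over $F$;
\item every rational multiple of $\lambda$ is the first Chern class of a line bundle;
\item $\ch(T_W)=N+\theta(\lambda)$.
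\end{enumerate}
\end{prop}

\begin{proof}
We first treat the case $\theta=0$, and then correct the tangent bundle by cyclic covers.

\emph{Step 1.} Choose small subfields $F=F_0\subset F_1\subset\cdots\subset F_N$ such that $F_j$ contains two elements algebraically independent over $F_{j-1}$. Construction (\ref{eq: the curve}) over $F_{j-1}$ gives a pointed affine curve $(C_j,e_j)$ defined over $F_j$. Let $W_0=C_1\times\cdots\times C_N$, viewed over $k$. Let $h_j\in\CH^1(W_0)$ be the pullback of $[e_j]$, and put $\lambda=h_1+\cdots+h_N$. Then $h_j^2=0$, and so
\[
\lambda^N=N!\,[e_1]\times\cdots\times[e_N].
\]

Given a variety $Z$ over $F$, apply Lemma \ref{lemma: elliptic} over $F_{j-1}$ to $Z\times C_1\times\cdots\times C_{j-1}$, successively for $j=1,\ldots,N$. Together with Lemma \ref{lemma: field extension}(1), this shows that $\lambda$ is faithful over $F$.

The tangent bundle of $W_0$ is trivial. Moreover, over $k$ the group $\Pic(C_j)$ is the group of points of an elliptic curve, and hence is divisible. So every rational linear combination of the $h_j$ is the first Chern class of a line bundle.

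\emph{Step 2.} Fix an integer $m\ge2$ which is invertible in $k$. Let $Y$ be an affine $N$-fold over $k$, and let $L$ be a line bundle on $Y$ with $c_1(L)=\ell$. Choose a finite-dimensional space $H$ of sections of $L^{\otimes m}$ whose $1$-jets generate the jet bundle. The pairs $(y,\sigma)$ for which the $1$-jet of $\sigma$ vanishes at $y$ form a subset of codimension $N+1$ in $Y\times H$. Hence a general $\sigma\in H$ has nowhere vanishing $1$-jet.

The equation $u^m=\sigma$ then defines a smooth divisor $Y'$ in the total space of $L$, with normal bundle the pullback of $L^{\otimes m}$. The morphism $Y'\to Y$ is finite and flat of degree $m$. Suppressing pullbacks, we have
\[
\ch(T_{Y'})=\ch(T_Y)+\delta(\ell),\qquad\text{where }\delta(\ell)=\exp(\ell)-\exp(m\ell).
\]
The pullback $\CH(Z_k\times Y)\to\CH(Z_k\times Y')$ is injective, since its composition with pushforward is multiplication by $m$. Thus passing to such a cover preserves properties (1) and (2). Starting from $W_0$ and taking a tower of these covers, we are reduced to writing $\theta(\lambda)$ as a finite sum $\sum_i\delta(\ell_i)$, with each $\ell_i$ a rational linear combination of the $h_j$.

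\emph{Step 3.} For $S\subset\{1,\ldots,N\}$ write $h_S=\prod_{j\in S}h_j$, and use the same notation for other families of symbols. The class $\theta(\lambda)$ is a rational linear combination of the $h_S$ with $S$ non-empty. So it suffices to write each rational multiple of each such $h_S$ as a sum of values of $\delta$.

For rational numbers $q_j$ and signs $\varepsilon_j$, indexed by $j\in S$, we have
\[
\delta\Big(\sum_{j\in S}\varepsilon_jq_jh_j\Big)=\sum_{\emptyset\ne S'\subset S}\big(1-m^{|S'|}\big)\,\varepsilon_{S'}\,q_{S'}\,h_{S'}.
\]
Sum this over the group of sign vectors with $\varepsilon_S=1$. For $S'$ non-empty, the character $\varepsilon\mapsto\varepsilon_{S'}$ of this group is trivial only when $S'=S$. The sum is therefore
\[
2^{|S|-1}\big(1-m^{|S|}\big)\,q_S\,h_S.
\]
As the $q_j$ vary, this runs through all rational multiples of $h_S$.
\end{proof}

\begin{eg}
For $S=\{1,2\}$, the identity used in Step 3 reads
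\[
\delta(h_1+qh_2)+\delta(-h_1-qh_2)=2(1-m^2)\,q\,h_1h_2.
\]
Thus two covers change $\ch_2$ of the tangent bundle by any chosen multiple of $h_1h_2$, of either sign, and leave its other components unchanged.
\end{eg}

\begin{rmk}
Affine varieties with non-vanishing characteristic classes in top degree were constructed by Bloch, Murthy and Szpiro \cite{BMS}. The additional feature we need is faithfulness, which concerns products with arbitrary cycles on arbitrary varieties.
\end{rmk}

\subsection{\'Etale morphisms to projective space}
\label{subsec: maps to projective space}

\begin{prop}\label{prop: projective space}
Let $F$ be a small subfield and let $N\ge1$. There exist an affine $N$-fold $U_N$ over $k$ and an \'etale morphism $\phi:U_N\to\BP^N_k$ such that the pullback of the hyperplane class is faithful over $F$.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop: test varieties}, taking for $\theta$ the truncation of $(N+1)(\exp(x)-1)$ in degree $N$. Let $L$ be a line bundle on $W$ with $c_1(L)=\lambda$, and let $J$ be its bundle of $1$-jets. It is an extension of $L$ by $\Omega_W\otimes L$. Since $\ch(\Omega_W)=(N+1)\exp(-\lambda)-1$, we find
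\[
\ch(J)=\exp(\lambda)\big(1+\ch(\Omega_W)\big)=N+1.
\]
Thus $c_i(J)=0$ for all $i>0$.

Choose a small subfield $F'\supset F$ over which $W$ and $L$ are defined. In Steps 1 and 2 we regard them as objects over $F'$; the Chern classes of $J$ still vanish, by Lemma \ref{lemma: field extension}(1). Let $H$ be a finite-dimensional space of sections of $L$ whose $1$-jets generate $J$. For $0\le j\le N+1$, let
\[
\cU_j\subset W\times H^j
\]
be the open set of tuples $(w,\sigma_0,\ldots,\sigma_{j-1})$ such that the $1$-jets of the $\sigma_i$ at $w$ are linearly independent. Write $\cU=\cU_{N+1}$ and $B=H^{N+1}$. Let $Z$ be any variety over $F'$.

\emph{Step 1. The pullback $\CH(Z\times W)\to\CH(Z\times\cU)$ is an isomorphism.} (Compare \cite[Proposition 2.1]{V2}.) Let $j\le N$. On $\cU_j$ the jets of the $\sigma_i$ span a trivial subbundle of $J$. Let $Q_j$ be the quotient, which has rank $N+1-j\ge1$. The complement of $\cU_{j+1}$ in $\cU_j\times H$ is the total space $S_j$ of the kernel of the surjection $H\otimes\cO\to Q_j$.

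By homotopy invariance, the Chow groups of $Z\times S_j$ and of $Z\times\cU_j\times H$ are both identified with $\CH(Z\times\cU_j)$. Under these identifications, the pushforward from the first to the second is multiplication by
\[
c_{N+1-j}(Q_j)=c_{N+1-j}(J)=0.
\]
The localisation sequence now shows that $\CH(Z\times\cU_j)\to\CH(Z\times\cU_{j+1})$ is an isomorphism. Since $\cU_0=W$, the claim follows.

\emph{Step 2. The pullback $\CH(Z\times W)\to\CH(Z\times\cU_\eta)$ is injective,} where $\eta$ is the generic point of $B$. Suppose that $\gamma$ is in the kernel. Then it vanishes on $Z\times\cU|_{B^\circ}$ for some non-empty open $B^\circ\subset B$. Let $\cR$ be the complement of $\cU$ in $W\times B$. By localisation, the pullback of $\gamma$ to $Z\times W\times B^\circ$ is represented by a cycle supported on $Z\times\cR|_{B^\circ}$.

The closure of this cycle defines a class on $Z\times W\times B$ which vanishes on $Z\times\cU$. By Step 1 and homotopy invariance, this class is zero. So the pullback of $\gamma$ to $Z\times W\times B^\circ$ is zero. Restricting to a closed point of $B^\circ$ gives $\gamma=0$.

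\emph{Step 3.} Embed the function field of $B$ into $k$ over $F'$, and let $U_N$ be the resulting extension of scalars of $\cU_\eta$. It is the open subset of $W_k$ on which the $1$-jets of certain sections $\sigma_0,\ldots,\sigma_N$ of $L$ form a basis of $J$. It is affine, since it is the non-vanishing locus of a section of the line bundle $\det J$ on an affine variety.

The $\sigma_i$ have no common zero on $U_N$, so they define a morphism $\phi:U_N\to\BP^N_k$ with $\phi^*\cO(1)\simeq L|_{U_N}$. Where $\sigma_0\neq0$, independence of the jets says that the differentials $d(\sigma_i/\sigma_0)$, for $1\le i\le N$, form a basis of the cotangent bundle. The same holds in the other charts, and so $\phi$ is \'etale.

Finally, let $\beta$ be a non-zero class on a variety $Z$ over $F$. Then $\beta\times\lambda^N$ is a non-zero class on $Z_{F'}\times W$, defined over $F'$. By Step 2 and Lemma \ref{lemma: field extension}(1), it remains non-zero on $Z_k\times U_N$.
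\end{proof}

\subsection{Proof of Theorem \ref{thm: detection over small field}}
\label{subsec: proof of detection}
As in \cite{Jo}, we begin with an affine morphism $f:X\to\BP^N$ over $F$, with $N\ge1$. To obtain one, take a projective closure of $X$ and blow up the boundary. The boundary becomes an effective Cartier divisor, so the inclusion of $X$ is an affine morphism; now embed the blow-up in a projective space.

Let $\phi:U_N\to\BP^N_k$ be as in Proposition \ref{prop: projective space}. Write $h$ for the hyperplane class and $\lambda=\phi^*h$. Put $U=X_k\times_{\BP^N}U_N$. It is \'etale over $X_k$, and it is affine because it is affine over $U_N$. With $\Gamma$ the graph of $f$, we have a cartesian square
\[
\begin{tikzcd}
U \arrow[r, hook, "\iota"] \arrow[d, "g"'] & X_k\times U_N \arrow[d, "\id\times\phi"] \\
X_k \arrow[r, hook, "\Gamma"] & X_k\times\BP^N_k.
\end{tikzcd}
\]

Let $\alpha\in\CH(X)$ be non-zero. By the projective bundle formula, $\Gamma_*\alpha=\sum_{j=0}^N\beta_j\times h^j$ with $\beta_j\in\CH(X)$. Pushing forward to $X$ shows that $\beta_N=\alpha$. Since $\Gamma$ is proper and $\id\times\phi$ is flat,
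\[
\iota_*g^*\alpha_k=\sum_{j=0}^N(\beta_j)_k\times\lambda^j.
\]
Let $j$ be the least index with $\beta_j\ne0$, and multiply by $\lambda^{N-j}$. As $\lambda^{N+1}=0$, the right-hand side becomes $(\beta_j)_k\times\lambda^N$, which is non-zero by faithfulness. Hence $g^*\alpha_k\neq0$. \qed

\section{The classification of natural classes}
\label{sec: classification}

We now combine the two preceding sections. We treat transportable classes in \ref{subsec: all transportable}, natural classes in \ref{subsec: all natural}, and operations in \ref{subsec: operations}.

\subsection{Transportable classes}
\label{subsec: all transportable}
When the list of bundles is empty, the following statement is Theorem \ref{thm: transport}.

\begin{thm}\label{thm: transportable is tautological}
A class on a decorated $n$-fold over $k$ is transportable if and only if it is tautological.
\end{thm}

\begin{proof}
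Tautological classes are transportable by Observation \ref{obs: easy}. For the converse, write the decorated $n$-fold and the transportable class as $X_k$ and $\alpha_k$, with $X$ and $\alpha$ defined over a small subfield $F$. Let $g:U\to X_k$ be as in Theorem \ref{thm: detection over small field}, and decorate $U$ by pullback.

The class $g^*\alpha_k$ is transportable, so by Proposition \ref{prop: affine case} it equals $P(U)$ for some $P\in\cP$. Then $\alpha-P(X)$ is defined over $F$ and vanishes on $U$. Hence it is zero.
\end{proof}

\subsection{Natural classes}
\label{subsec: all natural}
When the list of bundles is empty, the following statement is Theorem \ref{thm: main}.

\begin{thm}\label{thm: natural classes}
The homomorphism $\cP\to\Nat$ is an isomorphism.
\end{thm}

\begin{proof}
Let $z$ be a natural class. For a decorated $n$-fold $X$, put
\[
\Sigma(X)=\{P\in\cP\mid P(X)=z(X)\}.
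\]
By Observation \ref{obs: easy} and Theorem \ref{thm: transportable is tautological}, this is a non-empty affine subspace of the finite-dimensional space $\cP$. Since open immersions are \'etale,
\[
\Sigma(X\sqcup X')=\Sigma(X)\cap\Sigma(X').
\]
Choose $X$ for which $\Sigma(X)$ has the least possible dimension. For every $X'$, the non-empty subspace $\Sigma(X)\cap\Sigma(X')$ must then be all of $\Sigma(X)$. So any $P\in\Sigma(X)$ represents $z$, which proves surjectivity.

Now suppose that $P(X)=0$ for all $X$. Rewrite $P$ as a polynomial in the components $\ch_1,\ldots,\ch_n$ of the Chern character of the tangent bundle and in the Chern roots of the bundles $E_a$. Let $P_0,\ldots,P_n$ be its homogeneous parts.

Choose arbitrary rational numbers $t_j$ $(1\le j\le n)$ and $u_{a,i}$ $(1\le i\le r_a)$. Let $(W,\lambda)$ be given by Proposition \ref{prop: test varieties}, with $N=n$ and $\theta=\sum_j t_jx^j$. Let $E_a$ be a direct sum of line bundles on $W$ with first Chern classes $u_{a,i}\lambda$. Then
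\[
0=P(W)=\sum_{d=0}^nP_d(t,u)\,\lambda^d.
\]
Since $\lambda^n\ne0$, none of the $\lambda^d$ vanishes. Hence $P_d(t,u)=0$ for all rational $t$ and $u$, and so $P=0$.
\end{proof}

\begin{eg}
Suppose that we are given a vector bundle $M_X$ on each $n$-fold $X$ over $k$, and that $f^*M_Y$ is isomorphic to $M_X$ for every \'etale morphism $f:X\to Y$. We require no compatibility between these isomorphisms. Then $\ch(M_X)$ is a fixed polynomial in the Chern classes of $X$. In particular, $c_1(M_X)=qK_X$ in $\CH^1(X)$ for a rational number $q$ independent of $X$.
\end{eg}

\subsection{Natural operations}
\label{subsec: operations}
Fix integers $d_1,\ldots,d_s$ between $1$ and $n$.

\begin{defn}
A \emph{natural operation} is a rule which assigns a class
\[
\Phi(X;\alpha_1,\ldots,\alpha_s)\in\CH(X)
\]
to each $n$-fold $X$ over $k$ and each list of classes $\alpha_a\in\CH^{d_a}(X)$, and which commutes with \'etale pullback. No additivity is assumed.
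\end{defn}

\begin{thm}\label{thm: operations}
Every natural operation is given by a unique polynomial with rational coefficients, of weighted degree at most $n$, in $c_1(T_X),\ldots,c_n(T_X)$ and $\alpha_1,\ldots,\alpha_s$.
\end{thm}

\begin{proof}
First let $X$ be affine. Every element of $K_0(X)$ is the difference of a vector bundle and a trivial bundle. Since $\ch$ is rationally surjective, there are an integer $M\ge1$ and bundles $E_a$, of some constant ranks $r_a$, such that
\[
\ch(E_a)=r_a+M\alpha_a.
\]
With $M$ and the $r_a$ fixed, the rule
\[
(Y,E'_\bullet)\mapsto\Phi\big(Y;\,\ch_{d_1}(E'_1)/M,\ldots,\ch_{d_s}(E'_s)/M\big)
\]
is a natural class on decorated $n$-folds. By Theorem \ref{thm: natural classes}, $\Phi(X;\alpha_\bullet)$ is a polynomial in the Chern classes of $T_X$ and of the $E_a$. The Chern classes of $E_a$ are in turn polynomials in $\alpha_a$.

Thus, for each affine $(X;\alpha_\bullet)$, the polynomials of degree at most $n$ which compute $\Phi(X;\alpha_\bullet)$ form a non-empty affine subspace of a fixed finite-dimensional space. Taking disjoint unions as in the proof of Theorem \ref{thm: natural classes}, we find a single polynomial $Q$ which works for all affine $(X;\alpha_\bullet)$.

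For arbitrary $X$, the difference between $\Phi(X;\alpha_\bullet)$ and the value of $Q$ vanishes on every affine variety \'etale over $X$. It is therefore zero, by Theorem \ref{thm: detection}. Uniqueness follows as before, by evaluating on the varieties $W$ of Proposition \ref{prop: test varieties} with $\alpha_a=u_a\lambda^{d_a}$ for arbitrary $u_a\in\BQ$.
\end{proof}

\section{Remarks on the hypotheses}
\label{sec: hypotheses}

In \ref{subsec: families} we check that our hypothesis follows from Voisin's. In \ref{subsec: other fields} we give a version of the theorem over an arbitrary ground field. In \ref{subsec: counterexample} we describe one example which rules out several other variations.

\subsection{Universally defined cycles}
\label{subsec: families}
Recall from \cite[Definition 1.1]{V2} that a universally defined cycle assigns a class $\cZ(\cX/B)\in\CH(\cX)$ to each smooth morphism of varieties $\cX\to B$ of relative dimension $n$. These classes are compatible with base change along any morphism of varieties $B'\to B$, and with restriction to open subsets of $\cX$.

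\begin{prop}
If $\cZ$ is a universally defined cycle, then $X\mapsto\cZ(X/\Spec k)$ is a natural class.
\end{prop}

\begin{proof}
The deformation of $X\times X$ to the normal bundle of the diagonal is a smooth family over $X\times\BA^1$, of relative dimension $n$, with a section. Over $X\times\{1\}$ it is $\pr_1:X\times X\to X$ with the diagonal section. Over $X\times\{0\}$ it is $T_X\to X$ with the zero section $o$. Pull back the class of this family along its section. Base change and homotopy invariance give
\[
\cZ(X/\Spec k)=o^*\cZ(T_X/X).
\]
If $f:X'\to X$ is \'etale, then $T_{X'}\to X'$ is the base change of $T_X\to X$. Hence the right-hand side commutes with $f^*$.
\end{proof}

Thus Theorem \ref{thm: main} implies \cite[Theorem 1.4]{V2}. It also shows that every natural class extends to a universally defined cycle.

\subsection{Other ground fields}
\label{subsec: other fields}
If we allow varieties over function fields, no assumption on the ground field is needed.

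\begin{corollary}
Let $F$ be any field. Suppose that we are given a class $z(X)\in\CH(X)$ for each $n$-fold $X$ over each finitely generated extension of $F$, compatibly with \'etale pullback and with extension of scalars. Then $z$ is given by a fixed polynomial in the Chern classes.
\end{corollary}

\begin{proof}
Choose $k$ to have infinite transcendence degree over $F$. Every $n$-fold over $k$ has a model over a subfield finitely generated over $F$, and any two models become isomorphic over a larger such subfield. The same holds for \'etale morphisms. Hence $z$ induces a natural class over $k$, which is a polynomial $P$ by Theorem \ref{thm: main}.

Every finitely generated extension of $F$ embeds into $k$ over $F$. So for any $X$ as in the statement, $z(X)-P(X)$ vanishes after an extension of scalars. It is zero by Lemma \ref{lemma: field extension}(1).
\end{proof}

\subsection{A rule which is not tautological}
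\label{subsec: counterexample}
Work over any algebraically closed field. For a connected $n$-fold $X$, let $z_0(X)$ be the class of a point if $X\simeq\BP^n$, and zero otherwise. For general $X$, define $z_0(X)$ one component at a time.

\begin{prop}\label{prop: counterexample}
The rule $z_0$ is not a polynomial in the Chern classes, even modulo numerical equivalence on projective varieties. However:
\begin{enumerate}
\item it commutes with pullback along open immersions and finite \'etale morphisms;
\item over $\overline{\BF}_p$, it commutes with pullback along all \'etale morphisms;
\item over $\BC$, its image in $H^{2n}(X(\BC),\BQ)$ commutes with pullback along all \'etale morphisms.
\end{enumerate}
\end{prop}

\begin{proof}
A Chern number of a smooth hypersurface of degree $d$ in $\BP^{n+1}$ is a polynomial in $d$. The degree of $z_0$ is $1$ for $d=1$ and $0$ for all large $d$. This proves the first assertion.

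Let $f:X\to Y$ be an \'etale morphism of connected $n$-folds. If $X$ is proper, then $f$ is a finite covering. It is an isomorphism if $Y\simeq\BP^n$, because $\BP^n$ is simply connected. It is also an isomorphism if $X\simeq\BP^n$, because its degree divides $\chi(\cO_X)=1$. So $f^*z_0(Y)=z_0(X)$ whenever $X$ is proper.

If $X$ is not proper, then $z_0(X)=0$, and we need only consider the case $Y\simeq\BP^n$. In that case $f$ is not finite. If $f$ is an open immersion, then its image misses a point, so $f^*z_0(Y)=0$. This proves (1).

Over $\overline{\BF}_p$ we have $\CH^n(X)=0$. Indeed, each closed point of $X$ lies on an irreducible closed curve which is not proper, and the normalisation of this curve has torsion Picard group. This proves (2). Finally, (3) holds because $H^{2n}(X(\BC),\BQ)=0$.
\end{proof}

\begin{rmk}
The proof shows that Theorem \ref{thm: detection} also fails over $\overline{\BF}_p$. We do not know whether Theorems \ref{thm: main} and \ref{thm: detection} hold over other fields of finite transcendence degree, such as $\overline{\BQ}$. Nor do we know the ring of natural classes with integer coefficients.
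\end{rmk}

\appendix

\section{Proof of Lemma \ref{lemma: elliptic}}
\label{appendix}

We degenerate the elliptic curve to a nodal cubic, on which the point $e$ becomes a transcendental unit. Schoen \cite{Sc} used degenerating elliptic curves to prove an injectivity statement of this kind for products with torsion points. Related results obtained by Hodge theory can be found in \cite{RS}. Our argument uses localisation and homotopy invariance in $K$-theory \cite[\S\S6--7]{Qu}, together with Milnor's Mayer--Vietoris sequence. We write $G_0$ for the Grothendieck group of coherent sheaves; it agrees with $K_0$ on the regular schemes below. All products are over $F$.

By \cite{Jo}, there is an affine variety which is a torsor under a vector bundle over $Z$. Pullback to it is an isomorphism on $K_0$, and hence on $\CH$. We may therefore assume that $Z=\Spec A_0$ is affine. Suppose that $\beta_K\times[e]=0$, and write $\beta=\ch(\xi)$ with $\xi\in K_0(Z)_\BQ$. We must show that $\xi=0$.

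\medskip
\emph{Step 1. The degeneration.} The polynomial $t\in F[x_0,y_0]$ is irreducible. Let $R$ be the localisation of $F[x_0,y_0]$ at $(t)$. It is a discrete valuation ring with fraction field $K$ and residue field $\kappa=F(u)$, where $u$ is the class of $y_0/x_0$. Put
\[
\cC=\Spec R[x,y]/(y^2+xy-x^3-t).
\]

The element $2y_0+x_0$ is a unit of $R$, in every characteristic. This has two consequences. First, $\cC$ is a localisation of a smooth $F$-scheme, so that $Z\times\cC$ is regular. Second, $e$ extends to a section of $\cC\to\Spec R$ lying in the smooth locus. The ideal of this section is therefore a line bundle $\cL$ on $\cC$.

The generic fibre of $\cC$ is $C$. The special fibre $D$ is the nodal cubic $y^2+xy=x^3$ over $\kappa$. Its normalisation $\nu:\BA^1_\kappa\to D$ is given by $x=w(w+1)$ and $y=w^2(w+1)$, and
\[
\cO(D)=\{f\in\kappa[w]\mid f(0)=f(-1)\}.
\]
The section $e$ meets $D$ at the point $w=u$.

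Consider the class
\[
\zeta=\xi\boxtimes([\cO]-[\cL])\in K_0(Z\times\cC)_\BQ.
\]
Its restriction to $Z\times C$ has Chern character $\beta_K\times[e]$, and hence is zero.

\medskip
\emph{Step 2. The class $\zeta$ is zero.} By localisation, it suffices to show that the pushforward
\[
G_0(Z\times D)\to G_0(Z\times\cC)=K_0(Z\times\cC)
\]
vanishes. The map $\nu$ is an isomorphism away from the node, and the node has a $\kappa$-rational preimage. Hence the pushforward $G_0(Z\times\BA^1_\kappa)\to G_0(Z\times D)$ is surjective. Since $Z\times\BA^1_\kappa$ is a localisation of $Z\times\BA^2$, its group $G_0$ is generated by pullbacks from $Z$. By the projection formula, the image in question therefore consists of classes $\xi'\boxtimes[\nu_*\cO]$ with $\xi'\in K_0(Z)$.

In $G_0(\cC)$ we have $[\nu_*\cO]=[\cO_D]+[\cO_{\text{node}}]$. The first term vanishes because $D$ is the principal divisor $t=0$. The second vanishes because it is the pushforward of the class of a rational point of $\BA^1_\kappa$. This proves the claim.

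\medskip
\emph{Step 3. Restriction to the special fibre.} Put $\mu=u/(u+1)$, so that $\kappa=F(\mu)$. The restriction $\cL|_D$ is the ideal of functions in $\cO(D)$ vanishing at $w=u$. Division by $w-u$ identifies it with
\[
L_\mu=\{f\in\kappa[w]\mid f(-1)=\mu f(0)\}.
\]
By Step 2, we have
\begin{equation}\label{eq: vanishing on nodal curve}
\xi\boxtimes([L_\mu]-[\cO])=0\quad\text{in }K_0(Z\times D)_\BQ.
\end{equation}

Let $A=A_0\otimes_F\kappa$, which is a regular ring. We have a cartesian square of rings
\[
\begin{tikzcd}
\cO(Z\times D) \arrow[r] \arrow[d] & A[w] \arrow[d, two heads] \\
A \arrow[r] & A\times A,
\end{tikzcd}
\]
in which the right-hand map is evaluation at $0$ and $-1$, and the bottom map is the diagonal. By \cite[Theorem 3.3]{Mi}, there is an exact sequence
\[
K_1(A[w])\oplus K_1(A)\to K_1(A)\oplus K_1(A)\xrightarrow{\ \partial\ }K_0(Z\times D).
\]
Since $K_1(A[w])=K_1(A)$, the image of the first map is the diagonal. So the restriction $\partial_1$ of $\partial$ to the first summand is injective.

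Up to an overall sign, $\partial_1$ sends a matrix $g\in GL_b(A)$ to $[M_g]-[\cO^b]$. Here $M_g$ is the bundle obtained from $A[w]^b$ by using $g$ to identify the fibres at $0$ and $-1$.

For a finitely generated projective $A_0$-module $Q$, let $[Q]\cdot\mu\in K_1(A)$ be the class of the automorphism $\mu$ of $Q\otimes_F\kappa$. This construction is additive in $[Q]$. Choose $Q'$ with $Q\oplus Q'$ free, and take $g=\mu\oplus1$. Then $M_g=(Q\boxtimes L_\mu)\oplus(Q'\boxtimes\cO)$, and so
\[
\partial_1([Q]\cdot\mu)=\pm[Q]\boxtimes([L_\mu]-[\cO]).
\]
Thus (\ref{eq: vanishing on nodal curve}) implies that $\xi\cdot\mu=0$ in $K_1(A)_\BQ$.

\medskip
\emph{Step 4. Taking a residue.} The ring $A$ is obtained by inverting $\mu$ in the regular ring $A_0\otimes_FF[\mu]_{(\mu)}$, and the quotient of the latter ring by $\mu$ is $A_0$. The localisation sequence gives a boundary map $K_1(A)\to K_0(A_0)$. Up to an overall sign, it sends $[Q]\cdot\mu$ to the class of the cokernel of $\mu$ on $Q\otimes_FF[\mu]_{(\mu)}$, which is $[Q]$. Applying it to the equality $\xi\cdot\mu=0$, we obtain $\xi=0$. \qed

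\end{document}
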